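\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\qed}{\hfill\vrule height6pt width6pt depth0pt \medskip}
\newcommand{\E}{\mathbb{E}}
\title{Shortest paths in the Tower of Hanoi graph and Horner's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Romik found a finite-state machine that tells whether a shortest path
between two Tower of Hanoi states moves the largest disc once or twice,
and showed that its mean stopping time tends to $\frac{63}{38}$. We give a
short, self-contained proof. If the pegs are marked with movable cards
$-1,0,1$, the machine becomes the single instruction $s\leftarrow 2s+a+b$,
and it is correct because $s\ge2$ implies $2s-2\ge s$. The argument needs
neither the Sierpi\'nski graph nor a separate check of each transition.
We recover Romik's recursions for the distance from one identity, and
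obtain the constants $\frac{63}{38}$ and $\frac{466}{885}$ in a few lines
each.
\end{abstract}

\subsection*{1. Introduction}

In Lucas's \emph{Tower of Hanoi}, discs of distinct sizes are distributed
over three pegs. They are moved one at a time, from the top of one pile to
the top of another, and a disc may never rest on a smaller one. A state
with all the discs on one peg is called \emph{perfect}.

Shortest paths to a perfect state are given by a classical recursion.
Between two arbitrary states there is a choice to make: the largest disc
that has to move may go straight to its destination, or may stop on the
third peg on the way. Hinz \cite{hinz92} settled the choice by computing
both lengths. Romik \cite{romik} proved that a finite-state machine can
settle it while reading the discs from the largest down, and that on
random input it reads on average at most $\frac{63}{38}$ further discs,
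this being also the limiting value. His proof passes to the Sierpi\'nski
graph by an isomorphism of Hinz and Schief \cite{hs}, and then uses
recursions for three functions on nine possible input pairs. (We refer to
the 2003 version, where these $27$ cases are left to the reader.) The
machine is also treated in the book \cite{book}, and was extended to
general Sierpi\'nski graphs by Hinz and Holz auf der Heide
\cite{hh,thesis}.

Here we choose the labels so that the letters read from the two states
\emph{are} the signed binary digits of the difference between the two
lengths. The machine is then Horner's rule for this difference. One formula
gives all of its transitions, and one inequality justifies all of its
stops. The labels come straight out of the classical recursion, so no
second graph is needed. No result from the literature is assumed.

The ingredients have a history. The facts in section 2 are known
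\cite{hinz89,hinz92}, and our rule for moving cards is Romik's six-state
relabeling machine, put into words. Differences of distances to perfect
states were studied in \cite{stern}. The closest earlier proof I know of
is that of \cite{hh,thesis}. As I recall it, it already writes the
difference of the lengths as a signed binary sum, in Sierpi\'nski labels,
and then distinguishes cases by state and input pair; I have not been able
to recheck the full texts of these works, of \cite{book}, or of the journal
version of \cite{romik}. Automata with transitions $s\mapsto 2s+e$ are
standard in the theory of redundant number systems \cite{fs}. What is
offered here is the proof obtained by putting these ideas together.

Section 2 computes the two lengths, and section 3 gives the machine and
proves it correct. Section 4, on which nothing else depends, recovers
Romik's statements in their original form. Section 5 treats random states.

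\subsection*{2. The Hanoi graph and three cards}

We write a state of $n$ discs as a word in $\{0,1,2\}^n$, listing the pegs
of the discs from the largest to the smallest. The states and legal moves
form the graph $H_n$, whose distance we denote by $d$. The perfect states
are the words $i^n$. Whenever $i\ne j$ are pegs, $k$ denotes the third
peg.

The largest disc can move between $i$ and $j$ exactly when all the others
are on $k$. Hence $H_{n+1}$ consists of three copies of $H_n$, joined by
the three \emph{bridges} $\{ik^n,jk^n\}$; in particular it is connected.
Erasing the moves of the largest disc from a path leaves a legal sequence
of moves. So a shortest path from $iu$ to $iv$ never moves that disc, and
$d(iu,iv)=d(u,v)$.

Now let $i\neq j$. A shortest path from $iu$ to $jv$ crosses no bridge
twice, so the largest disc travels either $i\to j$ or $i\to k\to j$. The
least lengths of paths of these two kinds are
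\begin{equation}\label{routes}
\begin{aligned}
\ell_1&=d(u,k^n)+1+d(v,k^n),\\
\ell_2&=d(u,j^n)+1+d(j^n,i^n)+1+d(v,i^n),
\end{aligned}
\end{equation}
and $d(iu,jv)=\min(\ell_1,\ell_2)$.

To evaluate these, lay three different cards on the pegs, one on each. We
\emph{read} a state by going through its discs, largest first, with the
following rule:
\begin{center}
\emph{write down the card on the disc's peg, and exchange the other two cards.}
\end{center}
At each step the card written down determines the peg. So, for a given
initial layout, reading is a bijection from states to words in the cards.
For such a word $a=a_1\dots a_n$ and a card $\alpha$, put
$$ f_\alpha(a)=\sum_{m:\ a_m\ne\alpha}2^{n-m}. $$

\paragraph{Lemma.} If the card $\alpha$ starts on peg $j$ and the state
$x\in\{0,1,2\}^n$ reads as $a$, then $d(x,j^n)=f_\alpha(a)$, and the
shortest path from $x$ to $j^n$ is unique. In particular
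$d(x,j^n)\le 2^n-1$, with equality when $x=i^n$, $i\neq j$.

\paragraph{Proof.} The second sentence follows from the first, since
reading $i^n$ just repeats the card on peg $i$. The case $n=0$ is trivial.
Assume the lemma for $n$, and let $x=iu$ have $n+1$ discs. If $i=j$, then
$\alpha$ is written down and stays on $j$, and $d(x,j^{n+1})=d(u,j^n)$. If
$i\ne j$, then another card is written down and $\alpha$ moves to $k$,
while (\ref{routes}) with $v=j^n$ gives
$$ \ell_1=2^n+d(u,k^n)<2^{n+1}\le\ell_2. $$
In both cases the formula and the uniqueness follow from the induction
hypothesis. \qed

\subsection*{3. Shortest paths in the Hanoi graph}

Take two distinct states and discard their common leading letters. This
leaves $x=iu$ and $y=jv$, where $i\ne j$ and $u,v$ have some length
$n\geq0$. We use the numbers $-1,0,1$ as cards, laid out as follows:
$$
\begin{array}{l|rrr}
\text{peg} & i & j & k\\ \hline
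\text{cards for reading }u & 0 & -1 & 1\\
\text{cards for reading }v & -1 & 0 & 1
\end{array}
$$
Thus $1$ marks the target peg in $\ell_1$, and $-1$ marks the target peg in
$\ell_2$. Let $u$ and $v$ read as $a$ and $b$. By the lemma,
\begin{equation}\label{lengths}
\ell_1=1+f_1(a)+f_1(b),\qquad \ell_2=1+2^n+f_{-1}(a)+f_{-1}(b).
\end{equation}

\paragraph{Theorem 1 - The machine.} Start with $s=1$. As long as
$|s|\le1$ and unread discs remain, read the next pair $a_m,b_m$ and set
$$ s\leftarrow 2s+a_m+b_m. $$
If the final value of $s$ is positive, the shortest path from $x$ to $y$
is unique and moves the largest disc once. If it is negative, the shortest
path is unique and moves that disc twice. If it is zero, there are exactly
two shortest paths, one of each kind.

\paragraph{Proof.} The letter $a_m$ contributes $a_m2^{n-m}$ to
$f_{-1}(a)-f_1(a)$, so
$$ \ell_2-\ell_1=2^n+\sum_{m=1}^n(a_m+b_m)2^{n-m}. $$
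By Horner's rule this is the last term $s_n$ of the sequence
\begin{equation}\label{horner}
s_0=1,\qquad s_m=2s_{m-1}+a_m+b_m.
\end{equation}
Since $|a_m+b_m|\le2$, the sequence cannot decrease once it is $\ge2$, and
cannot increase once it is $\le-2$. So the term at which the machine stops
has the sign of $\ell_2-\ell_1$. By the lemma, the best path of each kind
is unique. \qed

The machine is finite-state: while running, it remembers only the
positions of the cards and a value $s\in\{-1,0,1\}$. Once it has stopped,
$d(x,y)$ is found by evaluating just one of the two expressions
(\ref{lengths}). The path itself consists of the pieces listed in
(\ref{routes}), which the proof of the lemma constructs recursively.

For example, suppose that $x$ begins with $0120$ and $y$ with $1001$. The
cards read are $-1,0,-1$ and $-1,-1,0$, so $s$ runs through $1,0,-1,-3$.
The largest disc moves twice, wherever the remaining discs may be.

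\paragraph{Remark.} No procedure that reads the pairs in this order can
reach the verdict (once, twice, or both) sooner, on any input. Indeed,
suppose that $|s_m|\le1$ and $m<n$. Continuing with pairs $(1,1)$ gives
$s_n\ge0$, and continuing with pairs $(-1,-1)$ gives a strictly smaller
value $s_n\le0$. The two verdicts differ.

\subsection*{4. Recovering the original formulation}

Romik works in the graph $SG_n$ on $\{T,L,R\}^n$ whose edges are the pairs
$\{z\alpha\beta^m,z\beta\alpha^m\}$, with $z$ a word, $\alpha\ne\beta$ and
$m\ge0$. His Theorem 2 says that reading with the cards $T,L,R$, initially
on pegs $0,1,2$, is an isomorphism $H_n\to SG_n$. To see this, note that
the edges of $H_n$ are the pairs $\{wik^m,wjk^m\}$. Suppose that $w$ reads
as $z$ and leaves the cards $\alpha,\beta$ on the pegs $i,j$. Reading $i$
then gives $\alpha$ and puts $\beta$ on $k$, so $wik^m$ reads as
$z\alpha\beta^m$. Likewise $wjk^m$ reads as $z\beta\alpha^m$. Since
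$(w,i,j)\mapsto(z,\alpha,\beta)$ is a bijection, the edges correspond
exactly.

After permuting the letters we may assume that the readings of $x$ and $y$
begin with $T$ and $R$. The layouts left by this first step are those of
section 3, under the dictionary
$$ (R,T,L)=(1,0,-1)\ \text{ in } a,\qquad (T,R,L)=(1,0,-1)\ \text{ in } b. $$
For words $a,b$ of length $n$, put $F=f_1(a)+f_1(b)$ and
$G=f_{-1}(a)+f_{-1}(b)$. For an integer $s$, write $s^\pm=\max(\pm s,0)$
and
$$ M_s(a,b)=\min\big(2^ns^-+F,\ \ 2^ns^++G\big). $$
The functions $p,r,q$ of \cite{romik} are $M_1,M_0,M_{-1}$. They vanish on
empty words, and $d(x,y)=1+M_1(a,b)$ by (\ref{lengths}). A prime will
indicate that the first letters of $a$ and $b$ have been deleted.

\paragraph{Theorem 2 - The distance recursion.} Let $n\ge1$ and
$t=2s+a_1+b_1$. Then
$$ M_s(a,b)=2^{n-1}M_s(a_1,b_1)+M_t(a',b'). $$
The minimum defining $M_s(a,b)$ is attained only by its first argument if
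$t\ge2$, and only by its second if $t\le-2$.

\paragraph{Proof.} Let $A,B$ be the two arguments of the minimum
$\mu=M_s(a_1,b_1)$. Then $B-A=t$, so $A=\mu+t^-$ and $B=\mu+t^+$. The
arguments of $M_s(a,b)$ are $2^{n-1}A+F'$ and $2^{n-1}B+G'$, and
subtracting $2^{n-1}\mu$ from both gives the identity. The second argument
minus the first is $2^{n-1}t+G'-F'$, which is the result of continuing the
recursion (\ref{horner}) from $s_1=t$. As in Theorem 1, it has the sign of
$t$ when $|t|\ge2$. \qed

For comparison we write out the values $s=1,0,-1$. The last three columns
below are the $27$ cases of Theorem 1 in \cite{romik}.
$$
\begin{array}{l|r|c||c|c|c}
\text{first pair} & a_1+b_1 & (F,G)\text{ of the pair} & p & r & q\\ \hline
RT      &  2 & (0,2) & F      & F          & 2^n+r'\\
RR,\ TT &  1 & (1,2) & F      & 2^{n-1}+p' & 2^n+q'\\
RL,\ LT &  0 & (1,1) & F      & 2^{n-1}+r' & G\\
TR      &  0 & (2,2) & F      & 2^n+r'     & G\\
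TL,\ LR & -1 & (2,1) & 2^n+p' & 2^{n-1}+q' & G\\
LL      & -2 & (2,0) & 2^n+r' & G          & G
\end{array}
$$

\subsection*{5. Random states}

\subsubsection*{5.1. How soon does the machine stop?}

Let $x=iu$ and $y=jv$ be as in section 3, with $u,v$ independent and
uniformly distributed. Reading is a bijection, so the letters $a_m,b_m$
are independent and uniform on $\{-1,0,1\}$. Each step of (\ref{horner})
is therefore $s\mapsto2s+e$, where $e$ is independent of the past and
equals $-2,-1,0,1,2$ with probabilities
$\frac19,\frac29,\frac39,\frac29,\frac19$. We let the sequence run to
$s_n$ even if the machine has stopped. The number $\tau$ of pairs read by
the machine is then the number of indices $0\le m<n$ with $|s_m|\le1$. As
in \cite{romik}, this count starts after the pair $i,j$.

Put $g(\pm1)=7$, $g(0)=11$, and $g(s)=0$ otherwise. (These weights are
proportional to the absorption times in \cite{romik}.) Then
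$$ \E\,g(\pm2+e)=\frac{2\cdot7+11}{9}=7-\frac{38}{9},\qquad
   \E\,g(e)=\frac{4\cdot7+3\cdot11}{9}=11-\frac{38}{9}. $$
So a step from $|s|\le1$ lowers $g$ by $\frac{38}{9}$ on average, while a
step from $|s|\ge2$ leaves it at $0$. Summing over the $n$ steps gives
$\E\,g(s_n)=7-\frac{38}{9}\E\,\tau$. Also, a step from $|s|\le1$ stays in
that range with probability at most $\frac79$, so
$0\le\E\,g(s_n)\le11(\frac79)^n$. We have proved:

\paragraph{Theorem 3.} The mean number of pairs read by the machine is
$$ \E\,\tau=\frac{63}{38}-\frac{9}{38}\,\E\,g(s_n). $$
It is at most $\frac{63}{38}$ for every $n$, and tends to $\frac{63}{38}$
exponentially fast as $n\to\infty$.

\bigskip
Two independent uniform states of $H_N$ share exactly $m$ leading letters
with probability $\frac23\,3^{-m}$, for $0\le m<N$. Given this event, we
are in the situation above with $n=N-1-m$. So the same bound and the same
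limit hold for such states. The mean number of discarded pairs is less
than $\frac12$, and the whole decision takes average time $O(1)$.

\subsubsection*{5.2. The average distance}

The same method gives the constant of Chan \cite{chan} and Hinz
\cite{hinz89}, which Hinz and Schief \cite{hs} showed to be the mean
distance on the Sierpi\'nski gasket. We have $d(x,y)=\ell_1-s_n^-$, and
$\E\,\ell_1=1+\frac43(2^n-1)$ by (\ref{lengths}). To find $\E\,s_n^-$, put
$$ h(s)=59s^-+\chi(s),\qquad \chi(\pm1)=1,\quad\chi(0)=16,\quad
   \chi(s)=0\ \text{ otherwise}. $$
We claim that $\E\,h(2s+e)=2h(s)$ for every integer $s$. If $s\ne0$, then
$2s+e$ never has the sign opposite to $s$, so $\E(2s+e)^-=2s^-$. Moreover
$\E\,\chi(2s+e)$ equals $(2+16)/9=2$ when $|s|=1$, and $0$ when
$|s|\ge2$. If $s=0$, then $\E\,h(e)=(59\cdot4+4+3\cdot16)/9=32$. This
proves the claim.

It follows that $\E\,h(s_n)=2^n$. Since $\chi$ is bounded,
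$$ \E\,d(x,y)=\Big(\frac43-\frac1{59}\Big)2^n+O(1)=\frac{233}{177}\,2^n+O(1). $$
Averaging over the number of common leading letters, we find that the mean
distance in $H_N$ is
$$ \sum_{m=0}^{N-1}\frac23\,3^{-m}\cdot\frac{233}{177}\,2^{N-1-m}+O(1)
   =\frac{466}{885}\,2^N+O(1). $$

\begin{thebibliography}{99}

\bibitem{chan} T.-H. Chan, A statistical analysis of the Towers of Hanoi
problem. \emph{Internat. J. Comput. Math.} 28 (1989), 57--65.

\bibitem{fs} C. Frougny and J. Sakarovitch, Number representation and
finite automata. In \emph{Combinatorics, Automata and Number Theory},
Cambridge University Press, 2010.

\bibitem{hinz89} A. M. Hinz, The Tower of Hanoi. \emph{Enseign. Math.} 35
(1989), 289--321.

\bibitem{hinz92} A. M. Hinz, Shortest paths between regular states of the
Tower of Hanoi. \emph{Inform. Sci.} 63 (1992), 173--181.

\bibitem{hh} A. M. Hinz and C. Holz auf der Heide, An efficient algorithm
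to determine all shortest paths in Sierpi\'nski graphs. \emph{Discrete
Appl. Math.} 177 (2014), 111--120.

\bibitem{stern} A. M. Hinz, S. Klav\v zar, U. Milutinovi\'c, D. Parisse
and C. Petr, Metric properties of the Tower of Hanoi graphs and Stern's
diatomic sequence. \emph{European J. Combin.} 26 (2005), 693--708.

\bibitem{book} A. M. Hinz, S. Klav\v zar and C. Petr, \emph{The Tower of
Hanoi -- Myths and Maths}, 2nd ed. Birkh\"auser, 2018.

\bibitem{hs} A. M. Hinz and A. Schief, The average distance on the
Sierpi\'nski gasket. \emph{Probab. Theory Related Fields} 87 (1990),
129--138.

\bibitem{thesis} C. Holz auf der Heide, \emph{Distances and automatic
sequences in distinguished variants of Hanoi graphs}. Dissertation,
Ludwig-Maximilians-Universit\"at M\"unchen, 2016.

\bibitem{romik} D. Romik, Shortest paths in the Tower of Hanoi graph and
finite automata. arXiv:math/0310109 (2003); \emph{SIAM J. Discrete Math.}
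20 (2006), 610--622.

\end{thebibliography}
\end{document}
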